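\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\PPP}{\mathsf{P}}
\newcommand{\QQQ}{\mathsf{Q}}
\newcommand{\RRR}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\MMM}{\mathsf{M}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Com}{\mathbf{Comod}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\colim}{\operatorname*{colim}}
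\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\pl}{\mathrm{J}}

\begin{document}

\title{Baez--Dolan constructions and the classification of incidence comodule bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock showed that the incidence bialgebras of the free operad on an operad
$\PPP$ and of the Baez--Dolan construction $\PPP^\circ$ form a comodule
bialgebra. We find the exact range of this phenomenon. Two operads with the
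same space of operations give a homotopy coherent comodule bialgebra if and
only if the second receives an identity-on-colours map from some
$\PPP^\circ$, and the first is its free algebra on the terminal family.
Kock's pair is thus the initial example. More generally, every bimodule
between a Baez--Dolan construction and an arbitrary $\infty$-operad $\QQQ$
gives a comodule bialgebra, and these are all the comodule bialgebras whose
underlying comodule comes from a right $\QQQ$-module. The construction
covers the two examples that Kock left open. One is the comodule bialgebra
of noncrossing partitions. The other is the Bruned--Hairer--Zambotti
comodule bialgebra of regularity structures, which we obtain from two operads
on marked trees by taking cardinality and passing to the core.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper extends Kock's construction of comodule bialgebras from the
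Baez--Dolan construction, and proves a converse. We first recall his theorem
and the questions it leaves, and then describe the results.

\subsection{Background and motivation}

\begin{blanko}{Comodule bialgebras.}
A comodule bialgebra is a bialgebra with a coaction of a second, commutative,
bialgebra that respects all its structure maps. When both are commutative,
this says that one monoid of characters acts on the other by endomorphisms.
Such pairs govern composition and substitution of B-series \cite{CEFM},
moment-cumulant relations in free probability \cite{EFKP}, and recentering
and renormalisation in regularity structures \cite{BHZ}. See \cite{Manchon}
for a survey.
\end{blanko}

\begin{blanko}{Kock's theorem.}
The $\PPP$-trees of an operad $\PPP$ are the operations of two operads. In
the free operad $\PPP^*$ they are grafted onto leaves. In the Baez--Dolan
construction $\PPP^\circ$ \cite{BD}, \cite{KJBM} they are substituted into
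nodes. Kock \cite[Theorem~3.2.1]{K} proved that the incidence bialgebra of
$\PPP^*$ is a comodule bialgebra over that of $\PPP^\circ$. The theorem is
\emph{objective}: the axioms hold, up to isomorphism, for spans of groupoids,
before any cardinality is taken. A variant \cite[Theorem~4.3.6]{K} has only
finite sums.

The first operad is always free, and two of the three examples above are out
of reach. Both are discussed in \cite[\S5.6]{K}, which calls for a theory of
more general Baez--Dolan constructions. For noncrossing partitions, a
`balanced' construction is proposed there without proof. For regularity
structures, the problem is posed of interpreting the decorations of the trees
operadically.
\end{blanko}

\begin{blanko}{Related work.}
The closest antecedent of our construction is due to Foissy \cite{Foissy}.
He showed that a map from the operad $\mathbf b_\infty$ to a one-coloured
linear operad gives a pair of cointeracting bialgebras, in which the
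endomorphisms of a free algebra act on a group of characters. We use the same
idea at the objective level, with Baez--Dolan constructions in the role of
$\mathbf b_\infty$. Objective comodule bialgebras of a different kind were
obtained from hereditary species by Carlier \cite{Carlier} and by Cebrian and
Forero \cite{CF}. Plus constructions that corepresent monoids have been
studied in great generality by Kaufmann and Monaco \cite{KM}. The view of
right modules as functors on algebras is developed by Fresse \cite{Fresse},
and the duality between analytic functors and free commutative algebras by
Gambino and Joyal \cite{GJ}. The coproducts of \cite{BHZ} have been
explained in linear terms by deformed pre-Lie products \cite{BM} and by
post-Lie algebras \cite{BK}.
\end{blanko}

\subsection{Present contributions}

Throughout, \emph{operad} means coloured $\infty$-operad, and
\emph{bialgebra} means a homotopy coherent objective bialgebra that is free
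commutative as an algebra (\ref{bialg}). The incidence bialgebra of an operad
$\QQQ$ is denoted $\cG_\QQQ$.

\begin{blanko}{The construction, general form.}
Every bialgebra $\cV$ has a Baez--Dolan construction $\cV^\circ$. This is an
operad, and it is $\PPP^\circ$ when $\cV=\cG_\PPP$. A
$(\cV^\circ,\QQQ)$-bimodule $M$ has a space of operations $M1$, which
generates a new bialgebra $\cV_{/M1}$.

\medskip\noindent{\bf Theorem~\ref{thm:main}.}
{\em For any bialgebra $\cV$, any operad $\QQQ$ and any
$(\cV^\circ,\QQQ)$-bimodule $M$, the bialgebra $\cV_{/M1}$ is a comodule
bialgebra over $\cG_\QQQ$. If $\cV=\cG_\PPP$, then $M1$ is an operad over
$\PPP$, and $\cV_{/M1}$ is its incidence bialgebra.}

\medskip\noindent
Kock's theorem is the case $M=\QQQ=\PPP^\circ$. Even in that case the
statement is stronger, since it includes all higher coherences.
\end{blanko}

\begin{blanko}{The converse.}
Call a comodule over $\cG_\QQQ$ \emph{operadic} if it comes from a right
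$\QQQ$-module. Theorem~\ref{thm:class} says that every comodule bialgebra
whose underlying comodule is operadic arises from a bimodule. The bimodule is
unique once it is normalised to be \emph{transitive} (\ref{coinv}). When the
coaction is the comultiplication of $\cG_\QQQ$, as in Kock's theorem, no
hypothesis remains, and we obtain the following.

\medskip\noindent{\bf Corollary~\ref{cor:two}.}
{\em Let $\RRR$ and $\QQQ$ be operads with the same space of operations. The
comultiplication of $\cG_\QQQ$ is the coaction of a comodule-bialgebra
structure on $\cG_\RRR$ if and only if there are an operad $\PPP$ and an
identity-on-colours map $\PPP^\circ\to\QQQ$ such that $\RRR$ is the operad
underlying the free $\QQQ$-algebra $\QQQ1$.}

\medskip\noindent
An arbitrary comodule bialgebra, with no operadic hypothesis on either side,
is still a quotient of one given by Theorem~\ref{thm:main}
(Proposition~\ref{prop:cayley}). These converses concern objective
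structures. We make no claim about identities that hold only after taking
cardinality.
\end{blanko}

\begin{blanko}{Proofs: characters and descent.}
On characters, a comodule bialgebra is a monoid in a category of modules.
Theorem~\ref{thm:main} comes from a product-preserving functor into that
category. The converse amounts to this functor being fully faithful, and the
main step is Lemma~\ref{lem:key}. It shows that every comodule map descends
to coinvariants. This is how the operad $\PPP$, which is not visible in the
two bialgebras, is recovered.
\end{blanko}

\begin{blanko}{Examples.}
Subsection~\ref{sub:NC} carries out the balanced Baez--Dolan construction of
\cite{K}. The proposal turns out to be correct once generators of arity $1$
are excluded. Subsection~\ref{sub:BHZ} treats regularity structures. There
the decorations are the cardinalities of finite sets of marks, and the
factorials in the coproducts count automorphisms of marks that disappear when
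edges are glued. Both degree truncations of \cite{BHZ} become suboperads.
\end{blanko}

\section{Preliminaries}

We work with spaces, that is, $\infty$-groupoids. Category means
$\infty$-category, and limits and colimits are understood accordingly. Our
general references are \cite{HTT} and \cite{HA}.

\subsection{Analytic functors and bialgebras}

\begin{blanko}{Analytic functors \cite[\S\S2, 3.1, 3.2]{GHK}.}\label{analytic}
A \emph{slice} is a category $\Spc_{/X}$ of spaces over a space $X$. Terminal
objects are denoted $1$, and $\SSS X=\sum_n X^n/\mathfrak S_n$ is the space of
monomials in $X$. A functor between slices is \emph{analytic} if it preserves
sifted colimits and weakly contractible limits. Let $\An(\cX,\cY)$ be the
category of analytic functors $\cX\to\cY$ and cartesian natural
transformations. Colimits in it are pointwise, and $F\mapsto F1$ is an
equivalence
\begin{equation}\label{eq:an}
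\An(\Spc_{/X},\Spc_{/Y})\simeq\Spc_{/\SSS X\times Y},
\qquad FA\simeq F1\times_{\SSS X}\SSS A .
\end{equation}
We call $F1$ the space of \emph{operations} of $F$. An operation has a finite
set of \emph{slots}, coloured in $X$, and an \emph{output colour} in $Y$.
In particular $\An(\cX,\cY)$ is a slice, and evaluation at $1$ gives
\begin{equation}\label{eq:ev}
\An(\cX,\cY)_{/F}\simeq\cY_{/F1}.
\end{equation}

Slices and analytic functors form a category $\An$. It has finite products,
$\Spc_{/X}\times\Spc_{/Y}\simeq\Spc_{/X+Y}$. Since $\Spc_{/Y}\to\Spc$ creates
sifted colimits and weakly contractible limits, analyticity can be tested on
underlying spaces. By \eqref{eq:an}, composition and evaluation of analytic
functors are therefore analytic.
\end{blanko}

\begin{blanko}{Bialgebras and their characters.}\label{bialg}
In homotopy linear algebra \cite{GKT}, slices stand for vector spaces and
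spans for linear maps, and $\Spc_{/X}\otimes\Spc_{/Y}=\Spc_{/X\times Y}$. The
free commutative algebra on $\Spc_{/X}$ is $\Spc_{/\SSS X}$. Its category of
characters, meaning algebra maps to $\Spc$, is $\Spc_{/X}$. An algebra map
$\Spc_{/\SSS Y}\to\Spc_{/\SSS X}$ is given on generators by a span
$Y\leftarrow N\to\SSS X$, and on characters it induces
$A\mapsto N\times_{\SSS X}\SSS A$. So by \eqref{eq:an}, taking characters
identifies the category of free commutative algebras with the opposite of
$\An$, and it turns tensor products into products (compare \cite{GJ}).

Accordingly, a \emph{bialgebra} is a monoid $\cG$ in $\An$: a monoidal slice
whose product functor is analytic. A \emph{comodule} over $\cG$ is a right
$\cG$-module in $\An$, so that its coaction is an algebra map. Comodules form
a category $\Com(\cG)$ with finite products. A \emph{comodule bialgebra} is a
monoid in $\Com(\cG)$. The diagonal action on a product is dual to the usual
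coaction $\mu_{13}\circ(\gamma\otimes\gamma)$ on a tensor product. Hence these
definitions imply the axioms of \cite[\S3.1]{K}, and they add coherence.
To match \cite{K} we reverse the order of the factors when dualising, so that
right actions become left coactions.
\end{blanko}

\begin{blanko}{Slicing.}\label{slicing}
Let $\An_*$ be the full subcategory of the arrow category of $\An$ spanned by
the projections $\cX_{/x}\to\cX$, written $(\cX,x)$. A morphism
$(\cX,x)\to(\cY,y)$ is an analytic functor $F$ with a map $Fx\to y$. A monoid
in $\An_*$ is a bialgebra $\cX$ together with a monoid $x$ in $\cX$. A right
module over it is a right $\cX$-module $\cY$ together with a right $x$-module
$y$ in $\cY$. The domain functor $\An_*\to\An$ preserves finite products. It
gives the usual monoidal and module structures on slices
\cite[\S2.2.2]{HA}.
\end{blanko}

\subsection{Operads and right modules}

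\begin{blanko}{Incidence bialgebras.}\label{incidence}
Let $J$ be a space and $\cJ=\Spc_{/J}$. An \emph{operad} with colours $J$ is
a monoid $\QQQ$ in $\An(\cJ,\cJ)$ under composition \cite{GHK}. The operads
of \cite{K} are those for which $J$ and $\QQQ1$ are groupoids. Slicing gives a
bialgebra
\[
\cG_\QQQ:=\An(\cJ,\cJ)_{/\QQQ}\simeq\Spc_{/\QQQ1}.
\]
On generators, its comultiplication and counit are the spans
\[
\QQQ1\xleftarrow{\ \mu\ }\QQQ\QQQ1\longrightarrow\SSS(\QQQ1)\times\QQQ1,
\qquad
\QQQ1\xleftarrow{\ \eta\ }J\longrightarrow1 .
\]
These are the spans of the two-sided bar construction \cite{KW},
\cite[\S2.3]{K}, so $\cG_\QQQ$ is the \emph{incidence bialgebra} of $\QQQ$.
\end{blanko}

\begin{blanko}{Incidence comodules.}\label{inc}
For a slice $\cK$, the monoid $\An(\cJ,\cJ)$ acts on $\An(\cJ,\cK)$ by
precomposition. Let $\Mod_\QQQ$ be the category of pairs $(\cK,M)$, where $M$
is a right $\QQQ$-module in $\An(\cJ,\cK)$. A morphism
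$(\cK,M)\to(\cK',M')$ is an analytic functor $F\colon\cK\to\cK'$ with a module
map $FM\to M'$. Finite products are formed componentwise. By \ref{slicing} we
get a product-preserving functor
\[
\Inc\colon\Mod_\QQQ\longrightarrow\Com(\cG_\QQQ),\qquad
\Inc(\cK,M)=\An(\cJ,\cK)_{/M}\simeq\Spc_{/M1}.
\]
Here $G\to\QQQ$ acts on $x\to M$ by $x\cdot G=(xG\to M\QQQ\to M)$. The
coaction is therefore the span
\begin{equation}\label{eq:coaction}
M1\longleftarrow M\QQQ1\longrightarrow\SSS(\QQQ1)\times M1 ,
\end{equation}
whose left leg is the action. A comodule is \emph{operadic} if it lies in the
essential image of $\Inc$. For example, the regular comodule $\cG_\QQQ$ is
$\Inc(\cJ,\QQQ)$.

A module in an arrow category is an equivariant arrow. So $\Mod_\QQQ$ can
also be described as the category of triples $(\cH,\cK,e)$, where $\cH$ is a
comodule and $e\colon\cH\to\An(\cJ,\cK)$ is a $\cG_\QQQ$-equivariant functor
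that belongs to $\An_*$. In this description $\Inc(\cH,\cK,e)=\cH$.
\end{blanko}

\begin{blanko}{Discrete data.}\label{discrete}
Call an analytic functor $F$ \emph{discrete} if $F1\to\SSS X\times Y$ has
discrete fibres. For a groupoid of operations with $X$ and $Y$ groupoids, this
holds when every automorphism of an operation that is trivial on the coloured
slots and on the output colour is the identity. All mapping spaces into a
discrete functor are sets. Hence monoid and module structures on discrete
functors are given by structure maps satisfying the usual equations, and no
further coherence is needed. The examples of Section~\ref{sec:ex} are of this
kind.
\end{blanko}

\section{Incidence comodule bialgebras}

\subsection{The Baez--Dolan construction on a bialgebra}

Let $\cV$ be a bialgebra, with product $\odot$. For every slice $\cX$, the
category $\An(\cX,\cV)$ is a bialgebra under the pointwise product.

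\begin{lemma}\label{lem:BD}
The category of monoids in $\cV$ is monadic over $\cV$, and the monad
$\cV^\circ$ is an operad. A monoid structure on an object $N$ of
$\An(\cX,\cV)$ is the same as a left action of $\cV^\circ$ on $N$ by a
cartesian transformation.
\end{lemma}

\begin{proof}
The product $\odot$ preserves sifted colimits. So the category of monoids is
accessible \cite[5.4.7.11]{HTT}, and the forgetful functor creates limits and
sifted colimits \cite[\S\S3.2.2, 3.2.3]{HA}. Thus it is a conservative right
adjoint between presentable categories, and it is monadic by the Barr--Beck
theorem. The same holds for $\An(\cX,\cV)$.

For $A\in\cX$, evaluation at $A$ is a colimit-preserving monoidal functor
$\An(\cX,\cV)\to\cV$. Its right adjoint is lax monoidal, so the adjunction
lifts to monoids. The right adjoints commute with the forgetful functors, so
evaluation commutes with the free-monoid functors. Hence the free monoid on
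$N$ in $\An(\cX,\cV)$ is $\cV^\circ N$, and the unit and counit of the
free-monoid adjunction are the pointwise ones. In particular these are
cartesian. Taking $N=\Id$ shows that $\cV^\circ$ is analytic, with cartesian
unit and multiplication.

By monadicity, monoid structures on $N$ in $\Fun(\cX,\cV)$ correspond to left
$\cV^\circ$-actions. If the monoid lies in $\An(\cX,\cV)$, the action is a
counit, so it is cartesian. Conversely, if the action is cartesian then so is
the multiplication
$N\odot N\to\cV^\circ N\odot\cV^\circ N\to\cV^\circ N\to N$, and likewise the
unit.
\end{proof}

\begin{blanko}{Bimodules.}\label{bimod}
We call $\cV^\circ$ the \emph{Baez--Dolan construction} on $\cV$. The monoids
in $\cG_\PPP$ are the operads over $\PPP$ with the same colours, so
$(\cG_\PPP)^\circ$ is the operad $\PPP^\circ$ as defined in \cite[\S2.2]{K}.

Let $\QQQ$ be an operad with colours $J$. A \emph{$(\cV^\circ,\QQQ)$-bimodule}
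is an analytic functor $M\colon\cJ\to\cV$ with commuting cartesian actions of
$\cV^\circ$ on the left and $\QQQ$ on the right. By Lemma~\ref{lem:BD}, this
is the same as a monoid in the category of right $\QQQ$-modules in
$\An(\cJ,\cV)$. Indeed, both notions describe a right $\QQQ$-module in the
category of functors from $\cJ$ to monoids in $\cV$, subject to equivalent
cartesianness conditions.

Suppose that $\cV$ has underlying slice $\cJ$. Module maps $G\QQQ\to\QQQ$ are
the same as maps $G\to\QQQ$, so $\QQQ$ is the endomorphism object of the right
module $\QQQ$. By \cite[\S4.7.1]{HA}, bimodule structures on this right module
are therefore the same as identity-on-colours operad maps $\cV^\circ\to\QQQ$.
\end{blanko}

\subsection{Main theorem, general form}

\begin{theorem}\label{thm:main}
For any bialgebra $\cV$, any operad $\QQQ$ and any
$(\cV^\circ,\QQQ)$-bimodule $M$, the bialgebra $\cV_{/M1}$ is a comodule
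bialgebra over $\cG_\QQQ$, with coaction \eqref{eq:coaction}. If
$\cV=\cG_\PPP$, then $M1$ is an operad over $\PPP$, and $\cV_{/M1}$ is its
incidence bialgebra.
\end{theorem}

\begin{proof}
The projection $\Mod_\QQQ\to\An$ is the cocartesian fibration classified by
the product-preserving functor that sends $\cK$ to the category of right
$\QQQ$-modules in $\An(\cJ,\cK)$. So a monoid in $\Mod_\QQQ$ is a bialgebra
$\cV$ together with a monoid in right $\QQQ$-modules in $\An(\cJ,\cV)$. By
\ref{bimod}, \emph{monoids in $\Mod_\QQQ$ are exactly the pairs $(\cV,M)$ of
the statement}.

Since $\Inc$ preserves finite products, $\Inc(\cV,M)$ is a monoid in
$\Com(\cG_\QQQ)$. Its underlying bialgebra is $\An(\cJ,\cV)_{/M}$. Evaluation
at $1$ is monoidal, so \eqref{eq:ev} identifies this bialgebra with
$\cV_{/M1}$. If $\cV=\cG_\PPP$, the monoid $M1$ is an operad over $\PPP$, and
$(\cG_\PPP)_{/M1}=\cG_{M1}$.
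\end{proof}

\begin{blanko}{Comparison with Kock's proof.}
For $M=\QQQ=\PPP^\circ$ the monoid $M1$ is $\PPP^*$, and we recover
\cite[Theorem~3.2.1]{K}. That proof exhibits the groupoid of blobbed trees
with a compatible cut as a pullback in two ways. In general this space is
$M\QQQ1\odot M\QQQ1$. One pullback expresses that the multiplication of $M$ is
cartesian, and the other is formula \eqref{eq:an} for $\odot$.
\end{blanko}

\begin{blanko}{Locally finite version.}\label{finite}
Suppose that the spaces involved are groupoids with finite automorphism
groups. Call $(\cV,\QQQ,M)$ \emph{locally finite} if the multiplications and
units of $\QQQ$ and of $M1$, and the action $M\QQQ1\to M1$, have finite
homotopy fibres. These maps are the left legs of the structure spans. A span
$X\leftarrow N\xrightarrow{q}Y$ with finite fibres $N_x$ has a cardinality
\begin{equation}\label{eq:card}
\delta_x\longmapsto\sum_{n\in\pi_0N_x}\frac{\delta_{q(n)}}{|\operatorname{Aut}n|},
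\end{equation}
which respects composition and tensor products \cite{GKT}. So in the locally
finite case the polynomial ring $\Q[\pi_0M1]$ is an ordinary comodule
bialgebra over $\Q[\pi_0\QQQ1]$.

A bimodule can be restricted along any identity-on-colours map
$\QQQ'\to\QQQ$. Restricting $M=\PPP^\circ$ to the suboperad of nontrivial
trees gives \cite[Theorem~4.3.6]{K}.
\end{blanko}

\section{The converse}

Fix an operad $\QQQ$ with colours $J$, and put $\cG=\cG_\QQQ$.

\subsection{Coinvariants}

\begin{blanko}{Set-up.}\label{coinv}
The terminal object of $\cJ$ is a $\QQQ$-algebra. For a right $\QQQ$-module
$N$ in $\An(\cJ,\cK)$, the \emph{coinvariants} are the relative composite
\[
LN:=N\circ_\QQQ1=\colim_{[m]\in\Delta^{\mathrm{op}}}N\QQQ^m1\ \in\cK .
\]
The functor $L$ preserves colimits. It commutes with postcomposition by
analytic functors, since these preserve geometric realisations. On free
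modules it is given by $L(x\QQQ)=x1$. A module map from $N$ to a constant
functor $X$, not required to be cartesian, is the same as a map $LN\to X$.
This is clear for free modules, and follows in general by taking colimits.

Call $(\cK,M)$ \emph{transitive} if $LM$ is terminal. For example
$(\cJ,\QQQ)$ is transitive. Any $M$ lifts along $M\to LM$ to a transitive
module with values in $\cK_{/LM}$, and this does not change $\Inc(\cK,M)$. So
every operadic comodule comes from a transitive module.

Call a module map $N'\to N$ \emph{\'etale} if it forms a pullback square with
the actions $N'\QQQ\to N'$ and $N\QQQ\to N$.
\end{blanko}

\begin{lemma}\label{lem:etale}
The functor $L$ from modules over $N$ to $\cK_{/LN}$ has a fully faithful,
colimit-preserving right adjoint $X\mapsto N\times_{LN}X$. Its essential image
consists of the \'etale maps to $N$.
\end{lemma}

\begin{proof}
The module $N\times_{LN}X$ is cartesian over $N$, hence analytic, and it is
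\'etale over $N$. The adjunction follows from the description of maps to
constant functors. Colimits of spaces are stable under pullback. So the right
adjoint preserves colimits, and $L(N\times_{LN}X)\simeq X$.

If $N'\to N$ is \'etale, the simplicial map
$N'\QQQ^\bullet1\to N\QQQ^\bullet1$ is cartesian. For the faces given by the
action this is the \'etale condition, and for the other generating operators
it holds because $N'\to N$ is a cartesian transformation. By descent
\cite[6.1.3.9]{HTT} we get $N'1\simeq N1\times_{LN}LN'$. So the unit of the
adjunction is invertible at $N'$.
\end{proof}

\begin{blanko}{Weak equivalences.}\label{weak}
The terminal object $\QQQ$ of $\cG$ is a monoid. For a comodule $\cH$, let
$\widehat\cH$ be the category of right modules over this monoid in $\cH$. If
$\cH=\Inc(\cK,M)$, then $\widehat\cH$ is the category of right $\QQQ$-modules
over $M$. It is presentable, and each of its objects is a geometric
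realisation of free modules $x\cdot\QQQ$ with $x\in\cH$.

Let $M$ be transitive. By Lemma~\ref{lem:etale},
$L\colon\widehat\cH\to\cK$ is a localisation, with right adjoint
$\rho X=M\times X$. We call the maps it inverts \emph{weak equivalences}. For
$x\in\cH$ and $B\in\widehat\cG$ we have
\begin{equation}\label{eq:LxB}
L(x\cdot B)\simeq x(LB).
\end{equation}

Recall that a class of maps is \emph{strongly saturated} if it satisfies
two-out-of-three and is closed under cobase change and under colimits in the
arrow category. The maps inverted by localising a presentable category at a
set of maps form the strongly saturated class generated by that set
\cite[5.5.4.15]{HTT}.
\end{blanko}

\begin{lemma}\label{lem:gen}
The weak equivalences are generated, as a strongly saturated class, by a set
of weak equivalences between free modules.
\end{lemma}

\begin{proof}
A point $c$ of $M1$ is an object of $\cH\simeq\Spc_{/M1}$, and the space of
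maps $c\cdot\QQQ\to N$ is the fibre $(N1)_c$. A point of $M\QQQ1$ with outer
operation $c$ and composite $c'$ determines a map
$c'\cdot\QQQ\to c\cdot\QQQ$. This is a weak equivalence, since both sides have
contractible coinvariants. The induced map $(N1)_c\to(N1)_{c'}$ is the map on
fibres, at the given point, in the square that defines \'etaleness of
$N\to M$. So the objects local for all these maps are the \'etale ones, which
form the image of $\rho$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $T$ be a functor on a cocomplete category that preserves sifted colimits.
The maps $f$ such that $T(N+f)$ is invertible for every object $N$ form a
strongly saturated class.
\end{lemma}

\begin{proof}
The class contains the identities, satisfies two-out-of-three, and is closed
under sifted colimits. It is closed under binary sums, because $f+g$ is a
composite of two maps of the form $N+f$ and $N'+g$. Hence it is closed under
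all colimits. A cobase change of $f$ is a pushout of $f$ and two identities in
the arrow category.
\end{proof}

\subsection{Descent of comodule maps}

\begin{lemma}\label{lem:key}
Let $(\cK,M)$ and $(\cK',M')$ be transitive, with incidence comodules $\cH$
and $\cH'$. For every comodule map $\varphi\colon\cH\to\cH'$, the induced
functor $\varphi\colon\widehat\cH\to\widehat{\cH'}$ preserves weak
equivalences. The resulting functor $\cK\to\cK'$ is analytic.
\end{lemma}

\begin{proof}
The induced functor preserves sifted colimits, weakly contractible limits and
free modules. For $x\in\cH$, let $\pi_x\colon x\QQQ1\to x1$ be induced by
$\QQQ1\to1$. The maps $\pi_x$ form pullback squares with all maps in $\cH$. If
$f\colon x'\cdot\QQQ\to x\cdot\QQQ$ is the module map determined by
$j\colon x'\to x\cdot\QQQ$, then $Lf=\pi_x\circ j$.

\emph{Step 1: a universal weak equivalence.}
Let $H$ be the functor $A\mapsto\QQQ1\times A$ on $\cJ$. The maps
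$H\to\Id\to\QQQ$ make it an object of $\cG$. The diagonal
$\delta\colon\QQQ\to H\QQQ$ is a map in $\cG$, and it determines a map
$w\colon\QQQ\cdot\QQQ\to H\cdot\QQQ$ in $\widehat\cG$ for which $Lw$ is the
identity of $\QQQ1$. By \eqref{eq:LxB}, $x\cdot w$ is a weak equivalence for
every $x\in\cH$. By equivariance
$\varphi(x\cdot w)\simeq\varphi(x)\cdot w$, which is a weak equivalence for
the same reason.

\emph{Step 2: weak equivalences between free modules.}
Let $f$ and $j$ be as above, and suppose that $Lf$ has an inverse $u$. Put
$y=x\cdot H$, and let $p\colon y\to x$ be the projection. Then $y1=x\QQQ1$,
and $p$ is $\pi_x$ on operations. So $ju$ defines a section $s\colon x\to y$
of $p$ in $\cH$. We claim that there is a pullback square
\[
\begin{tikzcd}
x' \ar[r,"j"] \ar[d,"j"'] & x\cdot\QQQ \ar[d,"s\cdot\QQQ"]\\
x\cdot\QQQ \ar[r,"x\cdot\delta"'] & y\cdot\QQQ .
\end{tikzcd}
\]
Indeed, $s\cdot\QQQ$ is the pullback of $s$ along $\pi_y$, and
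$\pi_y\circ(x\cdot\delta)$ is the identity of $x\QQQ1$. So the pullback has
underlying space $x1$, and its left projection is $ju$. This identifies it
with $x'$, with left projection $j$. The two projections agree, because
$x\cdot\delta$ and $s\cdot\QQQ$ have the common retraction $p\cdot\QQQ$.

Apply $\varphi$, pass to underlying spaces, and paste on the $\pi$-square of
$\varphi(s)$:
\[
\begin{tikzcd}
\varphi(x')1 \ar[r] \ar[d] & \varphi(x)\QQQ1 \ar[r,"\pi"] \ar[d] &
\varphi(x)1 \ar[d,"\varphi(s)"]\\
\varphi(x)\QQQ1 \ar[r] & \varphi(y)\QQQ1 \ar[r,"\pi"'] & \varphi(y)1 .
\end{tikzcd}
\]
Both squares are pullbacks. The bottom composite is $L\varphi(x\cdot w)$,
which is invertible by Step~1. Hence the top composite, which is
$L\varphi(f)$, is invertible.

\emph{Step 3: all weak equivalences.}
Let $f$ be as in Step~2 and let $N\in\widehat\cH$. Resolving $N$ by free
modules writes $N+f$ as a geometric realisation of weak equivalences between
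free modules. So $L\varphi(N+f)$ is invertible. By Lemmas~\ref{lem:gen} and
\ref{lem:sat}, the functor $L\varphi$ inverts all weak equivalences.

\emph{Step 4: analyticity.}
The resulting functor is $L\varphi\rho$, which preserves sifted colimits.
Since $\varphi$ is equivariant and preserves pullbacks, it preserves \'etale
maps. So $\varphi\rho$ takes values in the \'etale modules over $\varphi(M)$,
and it preserves weakly contractible limits. By Lemma~\ref{lem:etale}, these
modules are closed under limits among all modules over $\varphi(M)$, and $L$
identifies them with $\cK'_{/L\varphi(M)}$. Hence $L\varphi\rho$ preserves
weakly contractible limits.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
The functor $\Inc$ is an equivalence from transitive right $\QQQ$-modules to
operadic comodules. Consequently, Theorem~\ref{thm:main} gives an equivalence
between
\begin{enumerate}
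\item[(i)] pairs of a bialgebra $\cV$ and a transitive
$(\cV^\circ,\QQQ)$-bimodule $M$, and
\item[(ii)] comodule bialgebras over $\cG_\QQQ$ whose underlying comodule is
operadic.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct an inverse. Lemma~\ref{lem:key}, applied to equivalences, shows
that the weak equivalences in $\widehat\cH$ depend only on the operadic
comodule $\cH$. Let $K(\cH)$ be the localisation of $\widehat\cH$ at them. By
the same lemma, $K$ is a functor from operadic comodules to $\An$. By
\eqref{eq:LxB}, $K(\cG)$ is $\cJ$ with its tautological left $\cG$-action.

The action gives a $\cG$-balanced pairing
$\cH\times\widehat\cG\to\widehat\cH\to K(\cH)$, natural in $\cH$. By
\eqref{eq:LxB} it inverts weak equivalences in the second variable. So it
defines an equivariant functor
\[
e_\cH\colon\cH\longrightarrow\Fun(\cJ,K(\cH)),
\]
natural in $\cH$.

Suppose that $\cH=\Inc(\cK,M)$ with $M$ transitive. Then $L$ identifies
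$K(\cH)$ with $\cK$, and \eqref{eq:LxB} identifies $e_\cH$ with the projection
$\An(\cJ,\cK)_{/M}\to\An(\cJ,\cK)$. These identifications are equivariant, and
natural in $(\cK,M)$. Both facts are instances of the compatibility of
$-\circ_\QQQ1$ with postcomposition by analytic functors.

It follows that $\cH\mapsto(\cH,K(\cH),e_\cH)$ is a functor to the transitive
objects of $\Mod_\QQQ$, in the second description of \ref{inc}. Following it
by $\Inc$ gives the identity by construction. Preceding it by $\Inc$ gives the
identity by the previous paragraph.

Transitive modules are closed under finite products, and $\Inc$ preserves
these. Passing to monoids gives the second statement.
\end{proof}

It remains to decide when $\cV$ comes from an operad.

\begin{prop}\label{prop:segal}
Let $\cV$ be a bialgebra with underlying slice $\Spc_{/Y}$, and let $N$ be a
monoid in $\cV$ such that $N\to Y$ is surjective on components. Suppose that
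$\cV_{/N}\simeq\cG_\RRR$ for an operad $\RRR$ with colours $I$. Then
$\cV\simeq\cG_\PPP$ for an operad $\PPP$ with colours $I$, and $N$ is $\RRR$,
as an operad over $\PPP$.
\end{prop}

\begin{proof}
Put $\cI=\Spc_{/I}$. We shall make $\cV$ act on $\cI$. Let
$U\colon\cG_\RRR\to\cV$ be the monoidal projection. Its right adjoint
$U^*=-\times N$ is conservative and preserves colimits. So every $x\in\cV$ is,
functorially, the geometric realisation of $(UU^*)^{\bullet+1}x$.

Apply \ref{weak} to the operad $\RRR$ and its regular comodule. This gives a
localisation $L\colon\widehat{\cG_\RRR}\to\cI$ with right adjoint
$\rho A=H_A\cdot\RRR$, where $H_A=A\times-$ maps to $\Id$ by projection. Let
$\cN$ be the presentable category of right modules in $\cV$ over the terminal
monoid. There is an adjunction
\[
b\colon\widehat{\cG_\RRR}\rightleftarrows\cN\colon b^*,
\qquad bB=UB\odot_N1,\qquad b^*C=C\times N,
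\]
and $b(x\cdot B)\simeq Ux\odot bB$. Since $b^*$ is conservative and preserves
geometric realisations, every object of $\cN$ is a geometric realisation of
objects in the image of $b$.

The unit $\rho A\to b^*b\rho A$ is the map
$UH_A\odot N\to(UH_A\odot1)\times N$. It is invertible, because $\odot$
preserves the pullback of $(UH_A,1)\to(U\Id,1)\leftarrow(U\Id,N)$. Therefore
$b\rho$ is fully faithful. As $b^*$ is conservative, the image of $b\rho$
consists of those $C$ for which $b^*C$ lies in the image of $\rho$. These are
the objects local for the maps $bf$, with $f$ a weak equivalence. So we have a
localisation $L'\colon\cN\to\cI$ at these maps, and $L'b\simeq L$.

Let $x\in\cV$ and $C\in\cN$, and let $f$ be a weak equivalence. We claim that
$L'(x\odot(C+bf))$ is invertible. By the two resolutions above we may assume
that $x=Ux'$ and $C=bB$. Then the map is $L(x'\cdot(B+f))$, which is
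invertible by \eqref{eq:LxB}. By Lemma~\ref{lem:sat}, the functor $x\odot-$
preserves the maps inverted by $L'$. So the left action of $\cV$ on $\cN$
descends to $\cI$ \cite[2.2.1.9]{HA}. This gives a monoidal functor
\[
V\colon\cV\longrightarrow\Fun(\cI,\cI),
\]
such that $VU$ is the projection $\cG_\RRR\to\An(\cI,\cI)$.

The functor $V$ preserves sifted colimits, and $VU$ preserves all colimits. By
the resolution $(UU^*)^{\bullet+1}$, so does $V$. Every point of $Y$ lifts to
$N$, so $V$ sends it to an analytic functor whose space of operations is a
point. By \eqref{eq:an}, such functors form the space $\SSS I\times I$. Hence
$V$ is given by composition with a map $Y\to\SSS I\times I$. It is therefore a
monoid in $\An_*$ with codomain $\An(\cI,\cI)$. By \ref{slicing} this means
that $\cV\simeq\cG_\PPP$ with $\PPP=V1$. Finally $VN=VU1=\RRR$.
\end{proof}

\begin{cor}\label{cor:regular}
The space of comodule-bialgebra structures on the regular comodule $\cG_\QQQ$
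is equivalent to the space of pairs consisting of a bialgebra structure $\cV$
on $\Spc_{/J}$ and an identity-on-colours operad map $\cV^\circ\to\QQQ$.
\end{cor}

\begin{proof}
The regular comodule is $\Inc(\cJ,\QQQ)$, and $(\cJ,\QQQ)$ is transitive. Apply
Theorem~\ref{thm:class} and the last paragraph of \ref{bimod}.
\end{proof}

\begin{cor}\label{cor:two}
Let $\RRR$ and $\QQQ$ be operads with the same space of operations. The
comultiplication of $\cG_\QQQ$ is the coaction of a comodule-bialgebra
structure on $\cG_\RRR$ if and only if there are an operad $\PPP$ and an
identity-on-colours map $\PPP^\circ\to\QQQ$ such that $\RRR$ is the operad
underlying the free $\QQQ$-algebra $\QQQ1$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main} for $M=\QQQ$. Conversely,
Corollary~\ref{cor:regular} gives a map $\cV^\circ\to\QQQ$ with
$\cG_\RRR\simeq\cV_{/\QQQ1}$. The map $\QQQ1\to J$ has a section, so
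Proposition~\ref{prop:segal} applies with $N=\QQQ1$.
\end{proof}

Without any operadic hypothesis there is still the following analogue of
Cayley's theorem.

\begin{prop}\label{prop:cayley}
Every comodule bialgebra $\cH$ over any bialgebra $\cG$ is a quotient of one
given by Theorem~\ref{thm:main}. Precisely, there are an operad $\QQQ$, an
$(\cH^\circ,\QQQ)$-bimodule $M$, and a morphism of pairs
$(\cG,\cH)\to(\cG_\QQQ,\cH_{/M1})$ whose two components are dual to split
surjections of algebras.
\end{prop}

\begin{proof}
The product of $\cG$ and the action on $\cH$ preserve pullbacks. So
$g\mapsto g\cdot-$ and $x\mapsto x\cdot-$ define functors
$\cG\to\An(\cG,\cG)$ and $\cH\to\An(\cG,\cH)$. They are analytic, monoidal,
and compatible with the actions. The terminal object of $\cG$ is a monoid, and
the terminal object of $\cH$ is a monoid in right modules over it. Their
images are the required $\QQQ$ and $M$, and slicing gives the morphism of
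pairs. Evaluation at the unit of $\cG$ is an analytic retraction of each
component.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Fa\`a di Bruno}

The operad $\Id^\circ$ is the free-monoid monad $\MMM$, and it maps to the
terminal operad $\SSS$. Corollary~\ref{cor:two} then gives the comodule
bialgebra dual to multiplication and substitution of exponential generating
series. It becomes locally finite when the coacting operad is restricted to
positive arities. This is the usual form of the Fa\`a di Bruno bialgebra,
which is not of the form $\cG_{\PPP^\circ}$ or its reduced variant
\cite[5.2.4]{K}.

\subsection{Noncrossing partitions}\label{sub:NC}

\begin{blanko}{Set-up.}
We use two operads from \cite{EFKP}. In the \emph{gap-insertion operad}, a
noncrossing partition of $\{1,\dots,n\}$, $n\ge0$, is an operation of arity
$n+1$, and other partitions are inserted into its gaps. In the
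\emph{block-substitution operad} $\QQQ$, the colours are the positive
integers. The operations are the nonempty noncrossing partitions, and a block
of size $k$ is a slot that can be refined by a noncrossing partition of $k$
elements.

Following \cite[5.6.3]{K}, a nonsymmetric operad in sets, without nullary
operations, is \emph{balanced} if $b\circ_1a=a\circ_{\mathrm{last}}b$ for all
$a$ and $b$. It is proposed there that the gap-insertion operad is the free
balanced operad on $\overline\MMM$, which has one operation in each positive
arity. It is also proposed that the associated monad is $\QQQ$.

The unary generator has to be left out. Indeed, the operad with $\N$ in each
positive arity and addition as composition is balanced. So a free unary
generator is not the identity, whereas the gap-insertion operad has no other
unary operation. With this correction the proposal holds.

For a family $A$ of sets in arities $\geq2$, let $\NC(A)$ consist of the
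noncrossing partitions in which each block of size $k$ is decorated by an
element of $A$ of arity $k+1$. It is an operad under gap insertion. The next
result extends the presentation in \cite[Prop.~3.1.4]{EFKP}, which is the case
of one generator in each arity.
\end{blanko}

\begin{prop}
The operad $\NC(A)$ is the free balanced operad on $A$. The resulting monad on
families in arities $\ge2$ is $\QQQ$, and $\NC$ is a locally finite
$(\overline\MMM{}^\circ,\QQQ)$-bimodule.
\end{prop}

\begin{proof}
Both $b\circ_1a$ and $a\circ_{\mathrm{last}}b$ are the juxtaposition of $a$
and $b$, so $\NC(A)$ is balanced. Let $f$ be a map from $A$ to a balanced
operad. A nonempty partition is uniquely of the form
$a=\beta\circ(\emptyset,a_1,\dots,a_k)$, where $\beta$ is the block containing
$1$. We are forced to put
\[
f(\emptyset)=\mathrm{id},\qquad
f(a)=f(\beta)\circ(\mathrm{id},f(a_1),\dots,f(a_k)).
\]
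We prove that $f(a\circ_ib)=f(a)\circ_if(b)$ by induction on the total number
of blocks. We may assume that $a$ and $b$ are nonempty. If $i>1$, the
insertion takes place in one of the $a_j$, and the claim follows from the
induction hypothesis and associativity. If $i=1$, the case just treated and
the balancing equation give
\[
f(a\circ_1b)=f(b\circ_{\mathrm{last}}a)=f(b)\circ_{\mathrm{last}}f(a)
=f(a)\circ_1f(b).
\]
This proves freeness.

Block substitution commutes with gap insertion, and it is the identity on
one-block partitions. So it is the counit of the adjunction at $\NC(A)$, and
the monad is $\QQQ$. Thus $\NC$ is a nonsymmetric operad in right
$\QQQ$-modules. Its operations form a set, and its slots are the blocks. The
structure maps are bijective on slots, so they are cartesian, and
\ref{discrete} applies. A partition has only finitely many decompositions of
either kind.
\end{proof}

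Theorem~\ref{thm:main} now makes the gap-insertion bialgebra a comodule
bialgebra over the block-substitution bialgebra, with coaction
\[
\gamma(a)=\sum_{a\le b}\ \prod_{\beta\in b}a|_\beta\otimes b .
\]
The sum is over the noncrossing coarsenings $b$ of $a$. This is the
commutative form of the comodule bialgebra of \cite{EFKP}. The Hopf algebra
version is obtained by identifying the empty partition with $1$.

\subsection{Regularity structures}\label{sub:BHZ}

\begin{blanko}{Decorated trees.}
Fix a dimension $d$ and a nonempty set $\fL$ of types. Put
$\Gamma_0=\mathbb Z^d\oplus\mathbb Z(\fL)$, and fix an additive \emph{degree}
$|\cdot|\colon\Gamma_0\to\mathbb R$ that is positive on the basis vectors of
$\mathbb Z^d$. Let $\Gamma=\Gamma_0\sqcup\{*\}$ be obtained by adjoining a new
neutral element, with $|*|=0$.

A \emph{decorated tree} $T$ is a rooted tree without open edges, with
$\fn(v)\in\N^d$ and $\fo(v)\in\Gamma$ at each node, and with $\ft(e)\in\fL$ and
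$\fe(e)\in\N^d$ on each edge. In the language of \cite{BHZ}, a node is
uncoloured if $\fo(v)=*$, and otherwise it is red with extended decoration
$\fo(v)$. Define the \emph{weight} and the two degrees of $T$ by
\begin{gather*}
w(T)=\sum_v\fo(v)+\sum_{\fn(v)\ne0}\fn(v)+\sum_e(\ft(e)-\fe(e))\ \in\Gamma,\\
|T|_+=|w(T)|,\qquad |T|_-=|T|_+-\sum_v|\fo(v)| .
\end{gather*}

Let $\cT_-$ be the polynomial ring on the trees with $|T|_-<0$. In this ring
a single node with $\fn=0$ stands for $1$, and any other tree with
$|T|_-\geq0$ stands for $0$. Let $\cT_+$ be the polynomial ring on
$X_1,\dots,X_d$ and on the symbols $\pl^\ft_k(T)$, for $\ft\in\fL$ and
$k\in\N^d$, with $|T|_++|\ft|-|k|>0$. The other such symbols stand for $0$.
\end{blanko}

\begin{blanko}{The coproducts of Bruned, Hairer and Zambotti.}
For an $\N^d$-valued function $\varepsilon$ on some of the edges, let
$\pi\varepsilon(v)$ be its sum over the incoming edges of $v$. Write $A^m$ for
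a subtree $A$ with its decoration $\fn$ replaced by $m$. Factorials and
binomial coefficients of functions are products over their arguments. The
coproduct of $\cT_-$ is
\begin{equation}\label{eq:minus}
\Delta^-T=\sum_{F,m,\varepsilon}\frac1{\varepsilon!}\binom{\fn}{m}
\prod_{A\in F}A^{m+\pi\varepsilon}\otimes T/F .
\end{equation}
Here $F$ is a partition of the nodes into subtrees, $m\le\fn$, and
$\varepsilon$ is defined on the edges outside $F$. In $T/F$ each $A$ is
contracted to a node with decorations $\sum_A(\fn-m)$ and
$w(A^{m+\pi\varepsilon})$, and the remaining edges carry $\fe+\varepsilon$.

The coaction on $\cT_+$ sends $X_i$ to $1\otimes X_i$. On $\pl^\ft_k(T)$ it is
given by \eqref{eq:minus} with $\pl^\ft_k(T/F)$ as right-hand factor.

In $\cT_+$ the $X_i$ are primitive, and
\begin{multline}\label{eq:plus}
\Delta^+\pl^\ft_k(T)=\sum_{l\in\N^d}\frac1{l!}\,\pl^\ft_{k+l}(T)\otimes X^l\\
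+\sum_{A,m,\varepsilon}\frac1{\varepsilon!}\binom{\fn}{m}
X^{\sum_A(\fn-m)}\prod_{e\in\partial A}\pl^{\ft(e)}_{\fe(e)+\varepsilon(e)}(T_e)
\otimes\pl^\ft_k(A^{m+\pi\varepsilon}).
\end{multline}
Here $A$ is a subtree containing the root, $m\le\fn$ on $A$, the function
$\varepsilon$ is defined on the set $\partial A$ of edges entering $A$ from
outside, and $T_e$ is the tree above $e$. The counits vanish on the
generators.

These are the structure maps of $\cT^{\mathrm{ex}}_\pm$ in
\cite[\S\S3--5]{BHZ} before a rule is imposed; a rule selects sub-Hopf
algebras. We have written $\Delta^-$ with spanning forests and reversed the
factors of $\Delta^+$.
\end{blanko}

\begin{blanko}{Marked trees.}
A \emph{set of marks} is a finite set $D$ with a map to $\{1,\dots,d\}$. It
has a size $\#D\in\N^d$, and $(\#D)!$ automorphisms. Let $I$ be the groupoid
of pairs $(\ft,D)$ with $\ft\in\fL$.

A \emph{marked tree} is an operadic tree, with open leaves and root edge and
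possibly trivial, equipped with
\begin{itemize}
\item an element $\fo(v)\in\Gamma$ at each node;
\item a colour $(\ft_e,D_e)\in I$ on each edge;
\item a further set of marks $N_\ell$ on each leaf.
\end{itemize}
The \emph{input colour} of a leaf $\ell$ is $(\ft_\ell,D_\ell+N_\ell)$. The
\emph{shape} of a node consists of the colours of its incoming edges, the type
of its outgoing edge, and $\fo(v)$. Shapes form the groupoid
$J=\SSS I\times\fL\times\Gamma$.

The \emph{core} $c\tau$ of a nontrivial marked tree $\tau$ is the decorated
tree formed by its nodes and inner edges. It has $\fe(e)=\#D_e$, and $\fn(v)$
is the sum of the $\#N_\ell$ over the leaves at $v$.

We define two analytic functors on $\cJ=\Spc_{/J}$. In both, the slots of a
tree are its nodes, coloured by their shapes.
\begin{itemize}
\item The operations of $M\colon\cJ\to\Spc_{/\SSS I\times I}$ are all marked
trees. The output colour consists of the input colours of the leaves and the
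colour of the root edge.
\item The operations of $\QQQ\colon\cJ\to\cJ$ are the nontrivial marked trees
$\tau$ with no marks on the root edge. The output colour consists of the input
colours of the leaves, the type of the root edge, and $w(c\tau)$.
\end{itemize}
\end{blanko}

\begin{blanko}{The gluing rule.}
Suppose that a leaf $\ell$ is glued to an edge $e$ of another tree, along an
isomorphism $(\ft_\ell,D_\ell+N_\ell)\simeq(\ft_e,D_e)$. The resulting edge
receives the colour $(\ft_\ell,D_\ell)$. If it is a leaf, its further marks
are $N_\ell+N_e$. \emph{Otherwise the marks $N_\ell$ are discarded.}

This defines \emph{grafting}, where $e$ is the root edge of the upper tree. It
also defines \emph{substitution} of an operation of $\QQQ$ into a node $v$ of
matching shape. There $e$ runs through the incoming edges of $v$, and the
outgoing edge of $v$ keeps its marks.

Let $\PPP$ be the terminal operad with colours $I$. Then
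$\cG_\PPP=\Spc_{/\SSS I\times I}$, and the $\PPP^\circ$-algebras are all
operads with colours $I$.
\end{blanko}

\begin{lemma}\label{lem:marked}
Substitution makes $\QQQ$ an operad. Grafting and substitution make $M$ a
$(\PPP^\circ,\QQQ)$-bimodule.
\end{lemma}

\begin{proof}
Both functors are discrete, since every mark belongs to the shape of a node or
to the output colour. By \ref{discrete} it is enough to check the ordinary
axioms.

Gluing changes neither the shapes of the surviving nodes, nor the input
colours of the leaves, nor the root colour. Substitution also preserves the
weight of the core. Indeed, $\fo(v)$ is replaced by the terms of the weight of
the substituted tree, and discarding $N_\ell$ lowers both $\sum\fn$ and
$\sum\fe$ by $\#N_\ell$. This proves invariance of the image of the weight in
$\Gamma_0$. The weight equals $*$ exactly for a single uncoloured node with
$\fn=0$, and this condition is invariant too. So the structure maps are well
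defined and cartesian.

The units are the trivial trees for grafting and the corollas for
substitution, in both cases with all $N_\ell$ empty. In any iterated composite
of graftings and substitutions, the underlying trees are composed in the usual
way. The sets of marks that are glued to form one edge of the result form a
nested chain. That edge receives the smallest of them as $D$. If it is a leaf,
it receives the complement of $D$ in its input colour as $N$. This description
does not depend on the order of the gluings. It gives both associativity laws,
the module axiom, and the compatibility of grafting with substitution.
\end{proof}

\begin{blanko}{Truncation.}
For a nontrivial marked tree $\tau$ with root colour $(\ft,D)$, put
$\deg_+\tau=|c\tau|_++|\ft|-|\#D|$. For a trivial tree, put
$\deg_+\tau=|\#N|$. The cancellation used in Lemma~\ref{lem:marked} shows that
$\deg_+$ is additive under grafting, and that $|c\tau|_-$ is additive under
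substitution. Moreover $\deg_+$ is invariant under substitution, because the
weight is. This is the purpose of the extended decoration.

Let $\QQQ_-\subset\QQQ$ consist of the units and the trees with
$|c\tau|_-<0$. Let $M_+\subset M$ consist of the trivial trees and the trees
with $\deg_+\tau>0$. Then $\QQQ_-$ is a suboperad, and $M_+$ is a
$(\PPP^\circ,\QQQ_-)$-bimodule. Define algebra maps
\[
c_-\colon\Q[\pi_0\QQQ_-1]\to\cT_-,\qquad
c_+\colon\Q[\pi_0M_+1]\to\cT_+ .
\]
The first sends $\tau$ to $c\tau$. The second sends a trivial tree to
$X^{\#N}$, and a nontrivial tree with root colour $(\ft,D)$ to
$\pl^\ft_{\#D}(c\tau)$.
\end{blanko}

\begin{theorem}\label{thm:BHZ}
The bimodule $M_+$ is locally finite. The maps $c_-$ and $c_+$ are surjective,
and they preserve the comultiplications, the counits and the coaction. Thus
the Bruned--Hairer--Zambotti comodule bialgebra is the core of the incidence
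comodule bialgebra of $M_+$.
\end{theorem}

\begin{proof}
We first compute the homotopy fibres of the structure maps of $M$ and $\QQQ$
over a fixed marked tree $\tau$.

\emph{Grafting.} A decomposition of $\tau$ by grafting consists of the
following data.
\begin{itemize}
\item A cut, given by the set $A$ of nodes below it.
\item For each cut edge that is a leaf $\ell$ of $\tau$, a subset of $N_\ell$.
These marks stay in the lower tree, and the others go to the trivial tree
above.
\item For each other cut edge $e$, an arbitrary set of marks, namely those
that were discarded. They become the further marks of the leaf $e$ of the
lower tree, and they are added to the root marks of the upper tree.
\end{itemize}
The first two choices are discrete. There are $\binom{\fn}{m}$ choices of
subsets that have total size $m(v)$ at each node $v$ of $A$. The last choice
ranges over a groupoid with one component for each $\varepsilon(e)\in\N^d$,
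having $\varepsilon(e)!$ automorphisms.

If $A$ is nonempty, the lower tree has core $A^{m+\pi\varepsilon}$, and
\eqref{eq:card} gives the second sum in \eqref{eq:plus}. If $\tau$ is
nontrivial and $A$ is empty, the only cut edge is the root edge and the lower
tree is trivial. This gives the first sum. If $\tau$ is trivial, we get the
binomial formula for $\Delta^+X^{\#N}$.

\emph{Substitution.} A decomposition of a nontrivial $\tau$ by substitution
consists of a partition $F$ of the nodes into subtrees, a subset of $N_\ell$
for each leaf, and an arbitrary set of discarded marks for each inner edge
outside $F$. Let $m$ and $\varepsilon$ record the sizes as before. The
substituted trees have cores $A^{m+\pi\varepsilon}$. The outer tree has the
same root colour as $\tau$. Its core is $T/F$ for $T=c\tau$, because the shape
of each of its nodes is the output colour of the tree substituted there. The
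same count gives \eqref{eq:minus}, both for the comultiplication and for the
coaction. A trivial tree has only the empty decomposition, in agreement with
$X_i\mapsto1\otimes X_i$.

\emph{Truncation.} Passing to $M_+$ and $\QQQ_-$ removes from these fibres
exactly the components whose terms stand for $0$. Adding discarded marks
lowers $\deg_+$ of the upper tree in a grafting, and raises $|\cdot|_-$ of the
lower adjacent subtree in a substitution. So only finitely many components
remain. The unit maps are fully faithful, so the counits are $1$ on the units
and $0$ on all other trees. They agree with the counits of $\cT_\pm$. This
proves local finiteness and all the compatibilities.

Finally, every decorated tree is a core: attach to each node $v$ one leaf with
$\#N=\fn(v)$. Each $X_i$ is the image of a trivial tree. So $c_-$ and $c_+$
are surjective.
\end{proof}

In particular, the coassociativity and cointeraction identities for
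$\cT_-$ and $\cT_+$, proved in \cite{BHZ} by direct calculation, follow from
Theorem~\ref{thm:main}. The untruncated bimodule $M$ gives an objective
comodule bialgebra in which all the infinite Taylor sums are present.

\begin{thebibliography}{99}\small

\bibitem{BD} J.~C. Baez and J.~Dolan.
Higher-dimensional algebra III: $n$-categories and the algebra of opetopes.
\emph{Adv. Math.} 135 (1998), 145--206.

\bibitem{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti.
Algebraic renormalisation of regularity structures.
\emph{Invent. Math.} 215 (2019), 1039--1156.

\bibitem{BK} Y.~Bruned and F.~Katsetsiadis.
Post-Lie algebras in regularity structures. arXiv:2208.00514.

\bibitem{BM} Y.~Bruned and D.~Manchon.
Algebraic deformation for (S)PDEs. arXiv:2011.05907.

\bibitem{CEFM} D.~Calaque, K.~Ebrahimi-Fard and D.~Manchon.
Two interacting Hopf algebras of trees: a Hopf-algebraic approach to
composition and substitution of B-series.
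\emph{Adv. in Appl. Math.} 47 (2011), 282--308.

\bibitem{Carlier} L.~Carlier.
Hereditary species as monoidal decomposition spaces, comodule bialgebras, and
operadic categories. arXiv:1903.07964.

\bibitem{CF} A.~Cebrian and W.~Forero.
Directed hereditary species and decomposition spaces. arXiv:2211.07721.

\bibitem{EFKP} K.~Ebrahimi-Fard, L.~Foissy, J.~Kock and F.~Patras.
Operads of (noncrossing) partitions, interacting bialgebras, and
moment-cumulant relations. \emph{Adv. Math.} 369 (2020). arXiv:1907.01190.

\bibitem{Foissy} L.~Foissy.
Algebraic structures associated to operads. arXiv:1702.05344.

\bibitem{Fresse} B.~Fresse.
\emph{Modules over operads and functors}. Lecture Notes in Mathematics 1967,
Springer, 2009.

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks.
Homotopy linear algebra. arXiv:1602.05082.

\bibitem{GJ} N.~Gambino and A.~Joyal.
On operads, bimodules and analytic functors. arXiv:1405.7270.

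\bibitem{GHK} D.~Gepner, R.~Haugseng and J.~Kock.
$\infty$-Operads as analytic monads. arXiv:1712.06469.

\bibitem{KM} R.~M. Kaufmann and M.~Monaco.
Plus constructions, plethysm, and unique factorization categories with
applications to graphs and operad-like theories. arXiv:2209.06121.

\bibitem{K} J.~Kock.
The incidence comodule bialgebra of the Baez--Dolan construction.
\emph{Adv. Math.} 383 (2021). arXiv:1912.11320.

\bibitem{KJBM} J.~Kock, A.~Joyal, M.~Batanin and J.-F. Mascari.
Polynomial functors and opetopes. \emph{Adv. Math.} 224 (2010), 2690--2737.

\bibitem{KW} J.~Kock and M.~Weber.
Fa\`a di Bruno for operads and internal algebras. arXiv:1609.03276.

\bibitem{HTT} J.~Lurie.
\emph{Higher topos theory}. Annals of Mathematics Studies 170, Princeton
University Press, 2009.

\bibitem{HA} J.~Lurie.
\emph{Higher algebra}. Version of September 2017.

\bibitem{Manchon} D.~Manchon.
A review on comodule-bialgebras. In \emph{Computation and combinatorics in
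dynamics, stochastics and control}, Abel Symposia 13, Springer, 2018.

\end{thebibliography}

\end{document}
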